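\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\a{\bar{a}}\def\b{\bar{b}}\def\c{\bar{c}}\def\e{\bar{e}}
\def\x{\bar{x}}\def\y{\bar{y}}\def\z{\bar{z}}\def\w{\bar{w}}
\def\Nn{\mathbb N}\def\Rn{\mathbb R}\def\B{\mathfrak B}\def\Ex{\mathbf E}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\sc Morley's theorem for extremal models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A model of an affine theory is extremal if all its tuples have extreme types.
I prove Morley's theorem for these models: a complete theory in a countable language which has exactly one
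extremal model of some uncountable density character has exactly one of every uncountable density character.
The proof rests on a study of $\ell^1$-product decompositions of structures.
The type spaces of a complete theory turn out to be Choquet simplices unless such a decomposition is definable without parameters.
This also gives a characterization of the complete continuous theories in which every formula
can be approximated by affine formulas.
\end{abstract}

\section{Introduction}
Morley's categoricity theorem \cite{Morley} was extended to continuous logic by Ben Yaacov \cite{BY}
and by Shelah and Usvyatsov \cite{SU}, with density character in place of cardinality. These proofs rely on compactness.
The purpose of this paper is to prove the theorem for the extremal models of affine continuous logic,
a class which is in general not closed under ultraproducts.
In this fragment the only connectives are the affine maps, and a model is extremal when it realizes
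only extreme points of the type spaces. Ergodic actions and tracial factors are examples.
Bagheri \cite{Bag} and, independently, Ben Yaacov, Ibarluc\'{\i}a and Tsankov \cite{BIT} proved that extremal models always exist.
The latter authors characterize the theories with a unique separable extremal model.
In their introduction they raise the question of an extremal Morley theorem and leave it open.

We answer it positively. If a complete theory in a countable language has exactly one extremal model
of some uncountable density character, the same holds in every uncountable density character (Theorem \ref{main}).
When the sets of extreme types are closed, the extremal models form an elementary class of full continuous logic
and the result follows from \cite{BY,SU}. Otherwise, even the existence of large extremal models is a difficulty.
They are obtained in \cite{Bag} for theories having infinitely many points at pairwise maximal distance,
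and they are among the hypotheses of the transfer theorem of Hirvonen and Hyttinen for homogeneous metric classes \cite{HH}.
We need no such assumption, and we also describe the categorical theories.
Their extremal models are the $\ell^1$-products of one fixed separable structure with the models of an
uncountably categorical continuous theory. This class need not be elementary.

The idea taken from \cite{Bag} is that quantifiers allow a convex decomposition of a type to be lifted to more variables,
so that Henkin witnesses can be added while all non-extreme types are omitted.
We carry out such a construction over an indiscernible skeleton. The new ingredient is that convex decompositions
of types come from $\ell^1$-product decompositions of the structure, and that two of these always have a common refinement.
It follows that a complete theory has simplices as type spaces if and only if no such decomposition is definable
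without parameters (Theorem \ref{simplex}).
It also follows that a complete continuous theory has affine reduction if and only if none of its models decomposes
(Corollary \ref{reduction}).
In \cite{BIT}, affine reduction is proved for complete one-sorted first order theories and for the infinite-dimensional Hilbert sphere,
by a sufficient condition on the automorphisms of $L^1(\Omega,M)$.
Our criterion covers in addition the Urysohn sphere and the unit balls of all Banach spaces and C$^*$-algebras.

Some of the tools have classical origins. The refinement of $\ell^1$-products is known for pure metric spaces \cite{Tardif,AF}
and is analogous to the commutation of $L$-projections in Banach spaces \cite{Cun}.
Counting types in an Ehrenfeucht--Mostowski model is Morley's argument.
Our construction of that model uses sampled exchangeable arrays (see \cite{Kal}) and a category argument in the spirit of \cite{Halmos}.

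The next section collects what is needed from affine logic. The third studies product decompositions,
and the fourth relates them to the type spaces. In section five we build large extremal models.
The categoricity theorem is proved in the last section.

\section{Affine continuous logic}
Unless otherwise stated, $L$ is a countable one-sorted relational Lipschitz language.
It consists of the metric symbol $d$ and relation symbols $R$ of positive arity, each with a constant $\lambda_R\geqslant0$.
A \emph{structure} is a non-empty bounded complete metric space $M$ with $\lambda_R$-Lipschitz functions
$R^M:M^n\rightarrow\Rn$, where $d(\x,\y)=\sum_id(x_i,y_i)$. We always normalize so that
$$\inf R^M=0\ \ \ \ \ \mbox{for every}\ R\in L.$$
Since structures will be rescaled, we put no bounds in the language. Every complete theory provides them.

Other countable languages reduce to this case by the usual devices. A function or constant symbol $F$ is replaced by $d(F(\x),y)$.
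A uniformly continuous relation is replaced by its approximations $\inf_{\y}(R(\y)+nd(\x,\y))$.
Countably many sorts are replaced by their product with a weighted sum metric, the metrics of the sorts being kept as relations.
In particular, \emph{naming} an element $a$ will mean adding the relation $d(x,a)$.

Formulas are generated from real constants and atomic formulas by $+$, multiplication by reals, $\sup$ and $\inf$.
Each formula $\phi$ has a Lipschitz constant $\lambda_\phi$. A formula is \emph{rational} if all numbers in it are rational.
Theories, types and $\preccurlyeq$ are meant in this affine sense, and the prefix CL refers to full continuous logic.
The letter $T$ denotes a complete theory. It is \emph{trivial} if its model is a singleton.

We use freely the Tarski--Vaught test, the L\"owenheim--Skolem theorems, elementary chains and elementary amalgamation
(see \cite{Elements}). By the usual chain argument, $T$ has an $\aleph_0$-saturated model in which any two
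finite tuples of the same type are conjugate under an automorphism. We call such a model \emph{big}.

For a possibly infinite tuple $\x$, the type space $S_{\x}(T)$ consists of the positive linear functionals $p$ with $p(1)=1$
on the formulas in $\x$ modulo $T$. It is compact convex, and metrizable if $\x$ is countable.
Each of its points is realized in a model of $T$.
A \emph{definable predicate} is a uniform limit, modulo $T$, of formulas without parameters.
These are exactly the continuous affine functions on the type spaces.
The set of extreme points of $S_n(T)$ is denoted by $E_n(T)$.
For every $M\vDash T$, the types realized in $M$ have dense convex hull by the Hahn--Banach theorem.
So their closure contains $E_n(T)$ by Milman's theorem.
For a parameter set $A$, the metric on $S_1(A)$ is
$$d(p,q)=\min\{w(d(x,y)):\ w\in S_2(A),\ w|_x=p,\ w|_y=q\}.$$
By compactness, its closed balls are closed in the logic topology.

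The following lifting property is the main step in the proof of \cite[Prop.~3.5]{Bag}.

\begin{lemma}\label{lift}
Let $r\in S_{\x\y}(T)$ and let $r|_{\x}=\sum_it_ip_i$ be a finite convex combination.
Then $r=\sum_it_ir_i$ for some $r_i\in S_{\x\y}(T)$ with $r_i|_{\x}=p_i$.
\end{lemma}
\begin{proof}
The set $C$ of all sums $\sum_it_ir_i$ with $r_i|_{\x}=p_i$ is compact convex.
The maximum of a formula $\phi(\x,\y)$ on $C$ is $\sum_it_ip_i(\sup_{\y}\phi)=r(\sup_{\y}\phi)\geqslant r(\phi)$.
Hence $r\in C$ by the Hahn--Banach theorem.
\end{proof}

To measure how far $p\in S_n(T)$ is from being extreme, set
$$\delta_\phi(p)=\sup\Big\{\sum_it_i|p_i(\phi)-p(\phi)|:\ p=\sum_it_ip_i\Big\},$$
where the supremum is over finite convex combinations in $S_n(T)$.
Clearly, $p$ is extreme if and only if $\delta_\phi(p)=0$ for every rational $\phi$.

\begin{lemma}\label{defect}
\emph{(i)} Every $\delta_\phi$ is upper semicontinuous.

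\emph{(ii)} If $\a_k\rightarrow\a$ in a model of $T$ and every $tp(\a_k)$ is extreme, then $tp(\a)$ is extreme.
\end{lemma}
\begin{proof}
(i) Grouping the terms by the sign of $p_i(\phi)-p(\phi)$ shows that two terms suffice.
The claim follows from compactness of $[0,1]\times S_n(T)^2$.

(ii) Let $tp(\a)=\frac12p_1+\frac12p_2$ and lift this to $tp(\a,\a_k)=\frac12r_1+\frac12r_2$.
Then $r_i|_{\y}=tp(\a_k)$ by extremality. So
$$|p_i(\phi)-\phi(\a_k)|\leqslant\lambda_\phi\, r_i(d(\x,\y))\leqslant2\lambda_\phi\, d(\a,\a_k).$$
Letting $k\rightarrow\infty$ gives $p_1=p_2$.
\end{proof}

A subset of a model is \emph{extreme} if all its finite tuples have extreme types.
A model is \emph{extremal} if it is an extreme set. Elementary submodels of extremal models are extremal.

\begin{theorem}\label{bagheri}
\emph{(\cite[Th.~4.3, Props.~5.1 and 5.2]{Bag}; see also \cite{BIT})}

\emph{(i)} Every complete theory, in a language of any cardinality, has an extremal model.

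\emph{(ii)} Assume $L$ is countable and every $E_n(T)$ is closed. Then the extremal models of $T$ are exactly the models
of a complete CL-theory $T_e$, and restriction to affine formulas is a homeomorphism
from the space of CL $n$-types of $T_e$ onto $E_n(T)$.
\end{theorem}

\begin{corollary}\label{realize}
Let $N\vDash T$ be extremal and $q_\alpha\in E_1(T)$ for $\alpha<\omega_1$.
Then $N$ has an extremal elementary extension which realizes every $q_\alpha$.
\end{corollary}
\begin{proof}
First we check, as in \cite[Prop.~3.6]{Bag}, that if $A$ is extreme and $tp(\b/A)$ is extreme, then $A\b$ is extreme.
A convex decomposition of the type of a finite part of $A\b$ lifts to a decomposition of $tp(A\b)$.
Its terms restrict to $tp(A)$, so they are types over $A$, and hence they are equal.

Now start from the set $N$ and add elements one at a time, in an elementary chain of models.
If the extreme set $A$ has been reached at stage $\alpha$, the extensions of $q_\alpha$ form a non-empty closed face of $S_1(A)$.
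Add a realization of an extreme point of this face.
At the end, name all elements of the resulting extreme set and apply Theorem \ref{bagheri}(i).
The reduct of the model obtained is extremal by the first paragraph.
\end{proof}

\begin{theorem}\label{CLMorley}
\emph{(\cite{BY,SU})} If a complete CL-theory in a countable language has exactly one model of some uncountable density character,
then it has exactly one model of every uncountable density character.
\end{theorem}

\section{Splittings}
The \emph{sum} $M\oplus N$ of two structures is the set $M\times N$ on which $d$ and every $R$ are
interpreted as the sum of their values in the two coordinates.
For $t>0$, the structure $tM$ is obtained from $M$ by multiplying $d$ and every $R$ by $t$. We let $0M$ be the singleton.

Call a formula \emph{homogeneous} if it is built without using real constants as formulas.
Every formula is equivalent to a homogeneous formula plus a constant. For homogeneous $\phi$, induction gives
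\begin{equation}\label{add}
\phi^{M\oplus N}(\a\oplus\b)=\phi^M(\a)+\phi^N(\b),\ \ \ \ \phi^{tM}=t\phi^M,\ \ \ \ |\phi^M|\leqslant C_\phi\diam(M).
\end{equation}
Here $\a\oplus\b$ is the tuple of pairs $(a_i,b_i)$, and $C_\phi$ depends only on $\phi$. The last inequality uses $\inf R^M=0$.

A type is determined by its values on homogeneous formulas, and we identify it with this linear functional.
A complete theory is a type in no variables.
By (\ref{add}), types of different theories can be added and multiplied by non-negative reals,
and the result is again a type of some theory. On $S_n(T)$ this agrees with the usual convex structure.

\begin{definition}
{\em A pseudometric $\rho$ on $M$ is a \emph{splitting} if there is an isomorphism $M\simeq M_1\oplus M_2$
under which $\rho$ is the distance between the first coordinates. The splittings $0$ and $d$ are \emph{trivial}.
A structure with at least two points is \emph{indecomposable} if it has no other splitting.}
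\end{definition}

We write $\rho'=d-\rho$ and $\rho(\x,\y)=\sum_i\rho(x_i,y_i)$.
The factor $M_1$ is determined by $\rho$. It is the metric quotient of $(M,\rho)$, with relations induced by
$$R_\rho(\x)=\inf_{\z}\big(R(\z)+\lambda_R\,\rho(\x,\z)\big).$$
We denote it by $M_\rho$ and the image of $\a$ in it by $\a_\rho$.
For homogeneous $\phi$, let $\phi_\rho$ result from replacing $d$ by $\rho$ and every $R$ by $R_\rho$. Then
\begin{equation}\label{factor}
\phi^{M_\rho}(\a_\rho)=\phi_\rho^M(\a).
\end{equation}
If $\rho$ is a definable predicate, or a formula with parameters, then so is $\phi_\rho$.
Note that naming elements does not change the splittings of a structure.

\begin{lemma}\label{axioms}
A function $\rho$ on $M^2$ is a splitting if and only if the following hold for all values of the variables and all $R\in L$:

\emph{(S1)} $\rho$ and $\rho'$ are pseudometrics;

\emph{(S2)} $\inf_z(\rho(x,z)+\rho'(y,z))=0$;

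\emph{(S3)} $R(\x)+R(\y)\leqslant R(\z)+R(\w)+\lambda_R\big(\rho(\x,\z)+\rho'(\y,\z)+\rho(\y,\w)+\rho'(\x,\w)\big)$.
\end{lemma}
\begin{proof}
In a sum, $\rho(x,z)+\rho'(y,z)$ is the distance from $z$ to the point with the first coordinate of $x$ and the second coordinate of $y$.
This gives necessity. Conversely, a minimizing sequence in (S2) is Cauchy by (S1), so the infimum is attained.
Hence $M$ is the product of its quotients by $\rho$ and $\rho'$, with the sum metric, and both quotients are complete.
Applying (S3) in both directions,
$$R(\x_1\oplus\x_2)+R(\y_1\oplus\y_2)=R(\x_1\oplus\y_2)+R(\y_1\oplus\x_2).$$
Fixing $\y_1,\y_2$, we get $R(\x_1\oplus\x_2)=R_1(\x_1)+R_2(\x_2)$ with $R_1,R_2$ both $\lambda_R$-Lipschitz.
Since $\inf R=0$, a constant can be moved from one to the other so that both have infimum $0$.
\end{proof}

Consequently, a uniform limit of splittings is a splitting.
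Also, (S1)--(S3) are affine conditions. So whether a formula $\theta(x,y,\c)$ defines a splitting depends only on $tp(\c)$,
and whether a definable predicate does depends only on the theory.

\begin{lemma}\label{refine}
The splittings of $A\oplus B$ are exactly the sums $\sigma_A+\sigma_B$ of a splitting of $A$ and a splitting of $B$.
\end{lemma}
\begin{proof}
Such sums are clearly splittings. Let $\sigma$ be any splitting of $A\oplus B$.
Since $\sigma$ and $\sigma'$ both satisfy the triangle inequality,
\begin{equation}\label{between}
d(u,w)=d(u,v)+d(v,w)\ \ \Longrightarrow\ \ \sigma(u,w)=\sigma(u,v)+\sigma(v,w).
\end{equation}
Take $a_0,a_1\in A$ and $b_0,b_1\in B$. Set $\alpha_j=\sigma(a_0b_j,a_1b_j)$ and $\beta_i=\sigma(a_ib_0,a_ib_1)$.
Computing each diagonal of this rectangle in two ways by (\ref{between}),
$$\sigma(a_0b_0,a_1b_1)=\alpha_0+\beta_1=\beta_0+\alpha_1,\ \ \ \ \ \ \sigma(a_0b_1,a_1b_0)=\beta_0+\alpha_0=\alpha_1+\beta_1.$$
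So $\alpha_0=\alpha_1$ and $\beta_0=\beta_1$. This says that $\sigma=\sigma_A+\sigma_B$, where $\sigma_A$ is the restriction
of $\sigma$ to any slice $A\times\{b\}$, and similarly for $\sigma_B$.
Restricting (S1) and (S3) to such a slice gives them for $\sigma_A$.
The expression in (S2) is the sum of the corresponding non-negative expressions for $\sigma_A$ and $\sigma_B$, so both vanish.
Hence $\sigma_A$, and likewise $\sigma_B$, is a splitting.
\end{proof}

Let $\B(M)$ be the set of splittings of $M$ with the pointwise order, and let $m(\rho)=\sup\rho=\diam(M_\rho)$.

\begin{proposition}\label{algebra}
$\B(M)$ is a $\sigma$-complete Boolean algebra with complement $\rho'$, in which the join of countably many
disjoint elements is their uniformly convergent sum. The function $m$ is a strictly positive finite measure on it.
For every homogeneous sentence $\phi$, the map $\rho\mapsto\phi^{M_\rho}$ is a signed measure.
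\end{proposition}
\begin{proof}
By Lemma \ref{refine} and induction, every splitting of $M_1\oplus\cdots\oplus M_k$ is a sum of splittings of the $M_i$.
It follows that any finitely many splittings of $M$ have the form $d_I=\sum_{i\in I}d^{M_i}$ for a single such decomposition of $M$.
It also follows that $d_{I\cap J}$ and $d_{I\cup J}$ are the meet and the join of $d_I$ and $d_J$ in $\B(M)$.
So $\B(M)$ is a Boolean algebra, and $m$ and $\rho\mapsto\phi^{M_\rho}$ are finitely additive by (\ref{add}).

If $\rho_0,\rho_1,\ldots$ are disjoint, then $\sum_nm(\rho_n)\leqslant\diam(M)$.
So $\rho=\sum_n\rho_n$ converges uniformly and is a splitting, which is clearly the join.
Moreover, $m(\rho-\sum_{n<k}\rho_n)\rightarrow0$. Countable additivity now follows from the last part of (\ref{add}).
\end{proof}

\begin{lemma}\label{definable}
If $\rho$ is a splitting of $M$ and the diameter of $M_{\rho'}$ is attained, then $\rho$ is given by a formula with parameters.
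\end{lemma}
\begin{proof}
Choose $a,c\in M$ with $\rho(a,c)=0$ and $\rho'(a,c)=m(\rho')$. Let
$$P(z)=d(z,a)+d(a,c)-d(z,c)=\rho'(z,a)+m(\rho')-\rho'(z,c).$$
Then $P(z)$ depends only on $z_{\rho'}$, it is at least $\rho'(z,a)$, and it is $0$ when $\rho'(z,a)=0$.
Minimizing in the two coordinates separately, we find that the formula
$Q(x,y)=\inf_z(d(x,z)+d(z,y)+2P(z))$ satisfies
$$Q(x,y)=\rho(x,y)+\rho'(x,a)+\rho'(y,a).$$
Hence $\rho(x,y)=Q(x,y)-\frac12Q(x,x)-\frac12Q(y,y)$.
\end{proof}

The diameter of an $\aleph_0$-saturated model is attained, and then so are the diameters of its factors.
So the lemma applies to all splittings of such a model.

\begin{lemma}\label{sat}
Let $U$ be $\aleph_0$-saturated and $\a\in U$ a finite, possibly empty, tuple.
Suppose $tp(\a)=p_1+p_2$, where $p_1,p_2$ are types of arbitrary theories.
Then there is $\rho\in\B(U)$ with $tp(\a_\rho)=p_1$ and $tp(\a_{\rho'})=p_2$.
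\end{lemma}
\begin{proof}
Realize $p_i$ by $\b_i$ in an $\aleph_0$-saturated structure $N_i$. Then $\b=\b_1\oplus\b_2$ has the same type as $\a$.
By Lemma \ref{definable}, the given splitting of $N_1\oplus N_2$ is defined by some $\theta(x,y,\c)$.
Take $\e\in U$ with $tp(\a,\e)=tp(\b,\c)$. Then $\rho=\theta(x,y,\e)$ is a splitting of $U$, and it is as required by (\ref{factor}).
\end{proof}

\begin{theorem}\label{riesz}
Suppose $p_1+\cdots+p_k=q_1+q_2$, where these are $n$-types of arbitrary theories.
Then there are types $r_{ij}$ with $p_i=r_{i1}+r_{i2}$ and $q_j=\sum_ir_{ij}$.
\end{theorem}
\begin{proof}
By induction it is enough to treat $k=2$. Realize the common sum by $\a$ in an $\aleph_0$-saturated $U$.
Lemma \ref{sat} gives $\rho,\sigma\in\B(U)$ with $tp(\a_\rho)=p_1$ and $tp(\a_\sigma)=q_1$.
Take the types of the images of $\a$ in the factors given by $\rho\wedge\sigma$, $\rho\wedge\sigma'$,
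$\rho'\wedge\sigma$ and $\rho'\wedge\sigma'$.
\end{proof}

\section{Irreducible theories}
Let $\B(T)$ be the set of definable predicates which are splittings in the models of $T$.
For $\rho\in\B(T)$, the theory of $M_\rho$ does not depend on $M\vDash T$, by (\ref{factor}). We denote it by $T_\rho$.

\begin{lemma}\label{invariant}
Let $U\vDash T$ be big. Then $\B(T)$ consists of the splittings of $U$ which are invariant under all automorphisms.
In particular, it is a $\sigma$-complete subalgebra of $\B(U)$.
\end{lemma}
\begin{proof}
Definable predicates are invariant. Conversely, an invariant splitting has the form $\rho(a,b)=f(tp(a,b))$ for a function $f$ on $S_2(T)$.
By Lemma \ref{definable}, it is also given by a formula $\theta(x,y,\c)$.
Let $\pi:S_2(\c)\rightarrow S_2(T)$ be the restriction map. By saturation, $f(\pi(p))=p(\theta)$ for every $p\in S_2(\c)$.
Since $\pi$ is a continuous affine surjection between compact convex sets, $f$ is continuous and affine.
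\end{proof}

\begin{lemma}\label{product}
Let $\rho\in\B(T)$.

\emph{(i)} The map $(M_1,M_2)\mapsto M_1\oplus M_2$ is a bijection from pairs of isomorphism types of models of
$T_\rho$ and $T_{\rho'}$ onto isomorphism types of models of $T$.

\emph{(ii)} Addition is an affine bijection $S_n(T_\rho)\times S_n(T_{\rho'})\rightarrow S_n(T)$.
Hence $M_1\oplus M_2$ is extremal if and only if both $M_1$ and $M_2$ are.
\end{lemma}
\begin{proof}
(i) Every $M\vDash T$ is isomorphic to $M_\rho\oplus M_{\rho'}$, and every $M_1\oplus M_2$ as above is a model of $T$ by (\ref{add}).
It remains to show that in $M_1\oplus M_2$ the predicate $\rho$ is the distance $d_1$ between the first coordinates.
Let $\theta=\phi+r$ be within $\epsilon$ of $\rho$ modulo $T$, with $\phi$ homogeneous. For either sign,
$$\sup_{M_1\oplus M_2}\pm(\theta-d_1)=\pm r+\sup_{M_1}\pm(\phi-d)+\sup_{M_2}\pm\phi.$$
The right side depends only on $T_\rho$ and $T_{\rho'}$, and it is at most $\epsilon$ for $M_\rho\oplus M_{\rho'}$.
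So $|\rho-d_1|\leqslant2\epsilon$ in $M_1\oplus M_2$, for every $\epsilon>0$.

(ii) By (i), addition is well defined and onto. It is injective since $p_1(\phi)=(p_1+p_2)(\phi_\rho)$ for homogeneous $\phi$.
The extreme points of a product are the pairs of extreme points.
\end{proof}

We call a non-trivial theory $T$ \emph{irreducible} if $T=T_1+T_2$ implies that $T_1=tT$ for some $0\leqslant t\leqslant1$.
Following \cite{BIT}, $T$ is \emph{simplicial} if every $S_n(T)$ is a Choquet simplex.

\begin{theorem}\label{simplex}
For a non-trivial complete theory $T$, the following are equivalent:

\emph{(i)} $T$ is irreducible.

\emph{(ii)} $T$ is simplicial.

\emph{(iii)} $\B(T)=\{0,d\}$.

\noindent Moreover, $M\vDash T$ is indecomposable if and only if $T$ is irreducible and $M$ is extremal.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Let $C=\{tp:\ t\geqslant0,\ p\in S_n(T)\}$. If a sum of two types lies in $C$, then by irreducibility
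the theory of each summand is a multiple of $T$, so each summand lies in $C$.
Hence the refinements in Theorem \ref{riesz} of elements of $C$ stay in $C$.
So $C$ has the Riesz decomposition property, which characterizes simplices among compact convex sets \cite[\S II.3]{Alfsen}.

(ii)$\Rightarrow$(iii): If $\rho\in\B(T)$ is non-trivial, neither $S_2(T_\rho)$ nor $S_2(T_{\rho'})$ is a singleton.
Choose two extreme points in each. By Lemma \ref{product}, they give four extreme points of $S_2(T)$ which form a parallelogram.
This is impossible in a simplex.

(iii)$\Rightarrow$(i): Suppose $T=T_1+T_2$ and $T_1$ is not of the form $tT$ with $0\leqslant t\leqslant1$.
Comparing diameters shows that the functional $T_1$ is not a real multiple of $T$ at all.
So there is a homogeneous sentence $\phi$ with $T(\phi)=0$ and $T_1(\phi)>0$.
Let $U\vDash T$ be big and consider the signed measure $\nu(\rho)=\phi^{U_\rho}$ on $\B(U)$.
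We have $\nu(0)=\nu(d)=0$, and $\nu$ takes a positive value by Lemma \ref{sat}.
Let $\rho$ be the element of the measure algebra $\B(U)$ on which the Radon--Nikodym derivative of $\nu$ with respect to $m$
is strictly positive. It is the least element at which $\nu$ is maximal.
So it is non-trivial and invariant under all automorphisms. By Lemma \ref{invariant}, $\rho\in\B(T)$.

For the last statement, assume first that $M$ is indecomposable.
For any finite $\a\in M$, the structure $(M,\a)$ is indecomposable too, so its theory is irreducible by (iii)$\Rightarrow$(i).
In particular, $T$ is irreducible. The theory of $(M,\a)$ may be identified with $tp(\a)$, since
$\phi(\a)=\inf_{\y}(\phi(\y)+\lambda_\phi d(\y,\a))$, and this identification respects sums and multiples.
So, if $tp(\a)=\frac12p+\frac12q$ in $S_n(T)$, then $\frac12p=t\cdot tp(\a)$ for some $t$.
Comparing diameters gives $t=\frac12$. Hence $tp(\a)$ is extreme.

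Conversely, let $T$ be irreducible and let $M$ have a non-trivial splitting.
Then $M\simeq tN_1\oplus(1-t)N_2$ with $N_i\vDash T$ and $0<t<1$.
If $a\neq b$ have the same second coordinate, then $tp(a,b)=t\,p+(1-t)q$ where $p(d(x,y))>0=q(d(x,y))$.
So $M$ is not extremal.
\end{proof}

For simplicial theories, the fact that a non-extremal model decomposes also follows from the extremal decomposition theorem of \cite{BIT}.
Refinement will be used below in the following form.

\begin{lemma}\label{compute}
Let $T$ be irreducible and let $p=\sum_it_ip_i$ be a finite convex combination of types in $E_n(T)$.
Then $\delta_\phi(p)=\sum_it_i|p_i(\phi)-p(\phi)|$.
\end{lemma}
\begin{proof}
Only $\leqslant$ needs proof, and it is enough to consider convex combinations $p=s_1q_1+s_2q_2$.
Refine the two expressions of $p$ inside the cone $C$ above. Since $p_i$ is extreme, the pieces have the form $t_{ij}p_i$ with $t_{ij}\geqslant0$.
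So $t_i=t_{i1}+t_{i2}$, $s_j=\sum_it_{ij}$ and $s_jq_j=\sum_it_{ij}p_i$. Then
$$s_j|q_j(\phi)-p(\phi)|\leqslant\sum_it_{ij}|p_i(\phi)-p(\phi)|.$$
Now sum over $j$.
\end{proof}

The rest of this section is an application which is not needed later.
A CL-theory has \emph{affine reduction} if, in its models, every CL-formula is a uniform limit of affine formulas \cite{BIT}.

\begin{corollary}\label{reduction}
A complete CL-theory $\mathbb T$ has affine reduction if and only if no model of $\mathbb T$ has a non-trivial splitting.
\end{corollary}
\begin{proof}
Suppose $M_1\oplus M_2\vDash\mathbb T$, and $a=(a_1,a_2)$, $b=(b_1,b_2)$ differ in both coordinates.
By (\ref{add}), every affine formula satisfies
$$\phi(a,b)+\phi(a,a)=\phi(a,(b_1,a_2))+\phi(a,(a_1,b_2)).$$
The function $d(x,y)^2$ does not, so affine reduction fails.

Conversely, assume no model splits, and let $T$ be the affine theory of the models of $\mathbb T$. We may assume $T$ is non-trivial.
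By Theorem \ref{simplex}, $T$ is simplicial and all models of $\mathbb T$ are extremal.
The affine $n$-types realized in models of $\mathbb T$ form a closed set, by CL-compactness.
This set is contained in $E_n(T)$, and it contains $E_n(T)$ by Milman's theorem.
So every $E_n(T)$ is closed and $\mathbb T=T_e$. By Theorem \ref{bagheri}(ii), a CL-formula is a continuous function on $E_n(T)$.
By Bauer's theorem \cite[\S II.4]{Alfsen}, a continuous function on the closed extreme boundary of a simplex
has a continuous affine extension.
\end{proof}

\begin{example}
{\em (i) The closed unit ball of a Banach space has no non-trivial splitting, even as a metric space.
Let $\rho$ be a splitting and $y$ a point. Take $z$ with $\rho(z,y)=\rho'(z,0)=0$.
Then $\|z\|+\|z-y\|=\|y\|$, so $\|z-\frac y2\|\leqslant\frac12\|y\|$. On the other hand, by (\ref{between}),
$$\textstyle\|z-\frac y2\|=\rho(y,\frac y2)+\rho'(0,\frac y2)=\rho(0,y)-2\rho(0,\frac y2)+\frac12\|y\|.$$
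Hence $\rho(0,y)\leqslant2\rho(0,\frac y2)$. Together with (\ref{between}), this shows that if $\rho(0,x)=0$ and $x\neq0$,
then $\rho(0,x/\|x\|)=0$. The same holds for $\rho'$.
If $\rho$ were non-trivial, we would get $u,v$ with $\rho(0,u)=\rho'(0,v)=1$, and so a point of norm $2$.
Therefore, the complete CL-theory of the unit ball of any Banach space, Banach lattice or C$^*$-algebra has affine reduction.

(ii) A non-trivial sum contains four distinct points, the corners of a rectangle, such that
$d(z,a)+d(z,b)=d(z,c)+d(z,e)$ for all $z$.
In a model of the CL-theory of the Urysohn sphere, for small $\epsilon>0$ these four distances can be made
arbitrarily close to $1-\epsilon,1,1,1$. So this theory has affine reduction.}
\end{example}

\section{Omitting non-extreme types in large models}
Throughout this section, $T$ is irreducible and some $E_n(T)$ is not closed.
We build two non-isomorphic extremal models in every uncountable density character.

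Fix a separable extremal $M\vDash T$ and a countable dense $M_0\subseteq M$. Let $T'$ be the theory of $M$ with the elements of $M_0$ named.
Every model of $T'$ contains $M$ as an elementary submodel, and $S_k(T')=S_k(M)$.
Naming elements does not change splittings. So, by Theorem \ref{simplex}, $T'$ is irreducible,
and a model of $T'$ is extremal if and only if its reduct is an extremal model of $T$.
The first lemma is a form of the Bauer--Poulsen dichotomy \cite[Th.~20.8]{BIT}. We include a proof.

\begin{lemma}\label{dense}
For every $k$, the types realized in $M$ are dense in $S_k(T')$.
\end{lemma}
\begin{proof}
A non-extreme type in the closure of $E_n(T)$ is a limit of types realized in $M$.
So it is realized in an ultrapower $M^*$ of $M$ by an ultrafilter.
By Theorem \ref{simplex}, $M^*\simeq tN_1\oplus(1-t)N_2$ with $N_i\vDash T$ and $0<t<1$.
Every tuple of $M$ has an extreme type, so its images in $N_1$ and in $N_2$ have that same type.
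Given $\a,\b\in M^k$, let $\e\in M^*$ have the first coordinates of $\a$ and the second coordinates of $\b$. Then
$$tp(\e/M)=t\cdot tp(\a/M)+(1-t)\cdot tp(\b/M).$$
By {\L}o\'s's theorem, this type lies in the closure $K$ of the set of types realized in $M$.
Hence $tK+(1-t)K\subseteq K$. A closed set with this property is convex, so $K=S_k(T')$.
\end{proof}

Let $F$ be a countable set of symbols, with infinitely many of each positive arity. For a linear order $I$, consider the variables
$$X(I)=\{x_{f,s}:\ f\in F,\ s\subseteq I,\ |s|=\mbox{arity of}\ f\}.$$
An increasing injection $I\rightarrow J$ induces an injection $X(I)\rightarrow X(J)$.
A type $p\in S_{X(\Nn)}(T')$ is \emph{spreadable} if its value on each formula is unchanged by all increasing injections $\Nn\rightarrow\Nn$.
Such a type determines a type $p_I\in S_{X(I)}(T')$ for every $I$, by copying finite subsets of $I$ increasingly into $\Nn$.

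A \emph{sample} consists of a non-empty finite set $\Omega$ and a map $f^*:\Omega^k\rightarrow M$ for each $f\in F$ of arity $k$.
Each $\xi\in\Omega^{\Nn}$ then gives an assignment $a(\xi)$ of the variables $X(\Nn)$ in $M$, namely
$$x_{f,\{i_1<\cdots<i_k\}}\mapsto f^*(\xi_{i_1},\ldots,\xi_{i_k}).$$
The \emph{type of the sample} is $p(\phi)=\Ex\,\phi^M(a(\xi))$, where the $\xi_i$ are independent and uniformly distributed.
It is spreadable. Let $Y$ be the closure of the set of types of samples.
This is a non-empty compact metrizable space of spreadable types.

\begin{lemma}\label{generic}
Let $\x$ be a non-empty finite tuple from $X(\Nn)$, let $s$ be the union of its index sets, and let $\epsilon>0$.
For any formulas $\phi(\x)$ and $\theta(\x,y)$, each of the following conditions on $p$ defines a dense open subset of $Y$:

\emph{(i)} $\delta_\phi(p|_{\x})<\epsilon$.

\emph{(ii)} $p(\theta(\x,x_{g,s}))<p(\inf_y\theta(\x,y))+\epsilon$ for some $g\in F$ of arity $|s|$.
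\end{lemma}
\begin{proof}
Both sets are open, the first by Lemma \ref{defect}.
For density, let $p$ be the type of a sample $(\Omega,f^*)$, let $\Psi$ be a finite set of formulas containing $\phi$, and let $\eta>0$.
We find a sample whose type $q$ satisfies the condition and is within $\eta$ of $p$ on $\Psi$.
Let $F_0$ be the finite set of symbols of $F$ occurring in $\x$ and $\Psi$.

(i) Fix $\ell\geqslant1$ and put $\Omega'=\Omega^\ell$. For a finite or infinite sequence $u$ in $\Omega'$, let $u^j$ be the sequence of its $j$th coordinates.
For $1\leqslant j\leqslant\ell$, consider the finite tuple
$$\a_j=\big(f^*(u^j):\ f\in F_0,\ u\in(\Omega')^k,\ k=\mbox{arity of}\ f\big).$$
By Lemma \ref{dense}, there is a tuple $(f^\sharp(u))_{f,u}$ in $M$ whose type is as close as we wish to $\frac1\ell\sum_jtp(\a_j)$.
Define $f^\sharp$ arbitrarily for $f\notin F_0$. Let $b(\xi)$ be the assignments of the sample $(\Omega',f^\sharp)$ and $q$ its type.
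We may arrange that
\begin{equation}\label{average}
\Big|\psi^M(b(\xi))-\frac1\ell\sum_{j=1}^\ell\psi^M(a(\xi^j))\Big|<\eta
\ \ \ \ \ \ \mbox{for all}\ \psi\in\Psi,\ \xi\in(\Omega')^{\Nn}.
\end{equation}
Indeed, each of these inequalities compares the value of one formula at $(f^\sharp(u))_{f,u}$ with its average over the $\a_j$.
There are finitely many of them, since only finitely many terms of $\xi$ matter.

The sequences $\xi^1,\ldots,\xi^\ell$ are independent and uniformly distributed in $\Omega^{\Nn}$.
So (\ref{average}) gives $|q(\psi)-p(\psi)|<\eta$ for $\psi\in\Psi$. It also gives
$$\Ex\,|\phi^M(b(\xi))-q(\phi)|\leqslant2\eta+\frac{\|\phi^M\|_\infty}{\sqrt\ell},$$
because the average in (\ref{average}) has variance at most $\|\phi^M\|_\infty^2/\ell$ when $\psi=\phi$.
Now $q|_{\x}$ is a finite average of the types of the tuples $b(\xi)|_{\x}$, which are extreme since $M$ is extremal.
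By Lemma \ref{compute}, the expectation above equals $\delta_\phi(q|_{\x})$. It is less than $\epsilon$ if $\eta$ is small and $\ell$ is large.

(ii) Take $g\notin F_0$ of arity $|s|$. The tuple $a(\xi)|_{\x}$ depends only on $\xi|_s$.
Redefine $g^*(\xi|_s)$ to be an element of $M$ at which $\theta(a(\xi)|_{\x},y)$ is within $\epsilon/2$ of its infimum.
The type of the new sample satisfies (ii) and agrees with $p$ on $\Psi$.
\end{proof}

Let $G$ be the intersection of these sets over all $\x$ and all rational $\phi$, $\theta$, $\epsilon$.
By Baire's theorem, it is a dense $G_\delta$ subset of $Y$.
Fix a unary $h\in F$, write $v_i=x_{h,\{i\}}$, and fix $r$ with $0<4r<\diam(M)$. The open set
$$V=\{p\in Y:\ p(d(v_0,v_1))>2r\}$$
is non-empty. To see this, let $\Omega$ have two points, mapped by $h^*$ to points at distance more than $4r$.

Say that a structure $N$ \emph{has few types} if, for every countable $B\subseteq N$,
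the set of types in $S_1(B)$ realized in $N$ is separable in the metric. This property is preserved by isomorphisms.

\begin{proposition}\label{EM}
For every uncountable $\kappa$, $T'$ has an extremal model of density character $\kappa$ whose reduct to $L$ has few types.
\end{proposition}
\begin{proof}
Take $p\in G\cap V$ and regard $\kappa$ as a well-ordered set.
Let $A=\{a_{f,s}\}$ realize $p_\kappa$ in a model of $T'$, and let $N$ be the closure of $A$.
By Lemma \ref{generic}(ii) and the Tarski--Vaught test, $N$ is an elementary submodel.
By Lemma \ref{generic}(i), $A$ is extreme, and so $N$ is extremal by Lemma \ref{defect}(ii).
The points $a_{h,\{i\}}$ are at pairwise distance more than $2r$, and $|A|\leqslant\kappa$. So $N$ has density character $\kappa$.

Let $B\subseteq N$ be countable. There is a countable $J\subseteq\kappa$ such that $B$ lies in the closure of $\{a_{f,s}:s\subseteq J\}$.
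By spreadability, $tp(a_{f,s}/B)$ depends only on $f$ and on the positions of the elements of $s$ relative to $J$.
Since $J$ is countable and well-ordered, there are only countably many positions.
So the dense set $A$ realizes countably many types over $B$. As $c\mapsto tp(c/B)$ is $1$-Lipschitz, the claim follows.
\end{proof}

\begin{lemma}\label{many}
There are $q_\alpha\in E_1(T')$, for $\alpha<\omega_1$, at pairwise distance more than $r$.
\end{lemma}
\begin{proof}
For $q\in E_1(T')$, the set $V_q=\{p\in V:\ d(p|_{v_0},q)>r\}$ is open.
We show that it contains the type $p$ of every sample with $p\in V$, and hence is dense in $V$.

Write $c_u=h^*(u)$ for $u\in\Omega$, so that $p|_{v_0}$ is the average of the types $tp(c_u)$.
Let $w(x,y)$ be a type with $w|_x=p|_{v_0}$ and $w|_y=q$.
By Lemma \ref{lift}, $w$ is an average of types $w_u$ with $w_u|_x=tp(c_u)$. Since $q$ is extreme, $w_u|_y=q$ for every $u$.
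These are types over $M$ and $c_u\in M$, so $w_u$ forces $x=c_u$.
Therefore, if $e$ realizes $q$,
$$w(d(x,y))=\frac1{|\Omega|}\sum_ud(c_u,e)\geqslant\frac1{2|\Omega|^2}\sum_{u,u'}d(c_u,c_{u'})=\frac12\,p(d(v_0,v_1))>r.$$

Now suppose $q_\beta$ has been chosen for $\beta<\alpha$, where $\alpha<\omega_1$.
By Baire's theorem, some $p\in G\cap V$ lies in every $V_{q_\beta}$. Put $q_\alpha=p|_{v_0}$. It is extreme since $p\in G$.
\end{proof}

\begin{theorem}\label{two}
Let $T$ be irreducible and assume some $E_n(T)$ is not closed.
Then, for every uncountable $\kappa$, $T$ has two non-isomorphic extremal models of density character $\kappa$.
\end{theorem}
\begin{proof}
Let $N\vDash T'$ be given by Proposition \ref{EM}.
By Corollary \ref{realize} and the downward L\"owenheim--Skolem theorem, $N$ has an extremal elementary extension $N'$
of density character $\kappa$ which realizes all the types of Lemma \ref{many}.
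The reducts of $N$ and $N'$ to $L$ are extremal models of $T$.
The first has few types. The second does not, as the set $B=M_0$ shows.
\end{proof}

\section{Extremal categoricity}
A complete theory is \emph{extremally $\kappa$-categorical} if it has exactly one extremal model of density character $\kappa$
up to isomorphism. Note that if a theory has only one extremal model altogether, this model is separable
by the downward L\"owenheim--Skolem theorem.

\begin{theorem}\label{main}
Let $T$ be a complete affine theory in a countable language. The following are equivalent:

\emph{(i)} $T$ is extremally $\kappa$-categorical for some uncountable $\kappa$.

\emph{(ii)} $T$ is extremally $\kappa$-categorical for every uncountable $\kappa$.

\emph{(iii)} There is $\rho\in\B(T)$ such that $T_{\rho'}$ has a unique extremal model, and the extremal models of $T_\rho$
are exactly the models of a complete CL-theory which is categorical in every uncountable density character.
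\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii): Let $K$ be the extremal model of $T_{\rho'}$.
By Lemma \ref{product}, the extremal models of $T$ are the sums $M\oplus K$ with $M\vDash T_\rho$ extremal.
As $K$ is separable, such a sum has a given uncountable density character if and only if $M$ does.

(ii)$\Rightarrow$(i) is obvious.

(i)$\Rightarrow$(iii): Let $N$ be the extremal model of density character $\kappa$.
Call $\tau\in\B(T)$ \emph{small} if $N_\tau$ is separable.
Take a maximal disjoint family $\{\tau_n\}$ of non-zero small elements. It is countable, since $m$ is finite and strictly positive.
Its sum $\tau$ belongs to $\B(T)$ by Lemma \ref{invariant}.
The space $N_\tau$ embeds isometrically in $\prod_nN_{\tau_n}$ with the sum metric,
and this metric induces the product topology because $\sum_nm(\tau_n)<\infty$. So $\tau$ is small.
Put $\rho=\tau'$. Then $N_\rho$ has density character $\kappa$, and no non-zero element of $\B(T)$ below $\rho$ is small.

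We first show that $N_\tau$ is the only extremal model of $T_\tau$. Suppose $K$ is another one.
We may assume its density character is at most $\kappa$. Otherwise, replace it with an elementary submodel of density character $\kappa$,
which is again not isomorphic to the separable model $N_\tau$.
By Lemma \ref{product}, $N_\rho\oplus K$ is then an extremal model of $T$ of density character $\kappa$ which is not isomorphic to $N$.
This contradicts (i). In the same way, replacing the factor $N_\rho$ shows that $T_\rho$ is extremally $\kappa$-categorical.

Next we show that $T_\rho$ is irreducible. Otherwise, Theorem \ref{simplex} gives a non-trivial element of $\B(T_\rho)$.
Let $N_\rho\simeq K_1\oplus K_2$ be the corresponding decomposition.
By (\ref{factor}), the metrics of $K_1$ and $K_2$, pulled back to $N$, are definable predicates of $T$.
So they are non-zero elements of $\B(T)$ below $\rho$, and neither $K_1$ nor $K_2$ is separable.
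One of them, say $K_1$, has density character $\kappa$. Take a separable $K_3\preccurlyeq K_2$.
By Lemma \ref{product} applied to $T_\rho$, the structures $K_1\oplus K_2$ and $K_1\oplus K_3$ are non-isomorphic
extremal models of $T_\rho$ of density character $\kappa$. This is a contradiction.

Thus $T_\rho$ is irreducible and extremally $\kappa$-categorical. By Theorem \ref{two}, every $E_n(T_\rho)$ is closed.
By Theorem \ref{bagheri}(ii), the extremal models of $T_\rho$ are the models of a complete CL-theory.
This theory is $\kappa$-categorical, and Theorem \ref{CLMorley} completes the proof.
\end{proof}

The second factor in (iii) cannot be dropped.

\begin{example}
{\em Let $K$ be the probability algebra of Lebesgue measure, with a dense sequence of elements named.
As observed in \cite{BIT}, $K$ is the only extremal model of its theory.
Indeed, by quantifier elimination a $1$-type over $K$ is a conditional probability function,
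and it is extreme only when it is the indicator of an element of $K$.
Let $M$ be an infinite set with the discrete metric and with a binary relation equal to the metric.
In each of $M$ and $K$, interpret the relation symbols of the other by $0$, and let $T=Th(M\oplus K)$.
The given splitting is definable. By the proof of Corollary \ref{reduction}, the extremal models of $Th(M)$ are the infinite discrete sets.
So $T$ is extremally categorical in every uncountable density character.
However, $T$ is not simplicial. Its extremal models are not closed under ultrapowers either, since $K$ is not compact.}
\end{example}

Splittings also show that Morley's theorem would be vacuous if all models were counted.
The next proposition is proved in \cite{Bag} for theories having infinitely many points at pairwise maximal distance.
For countable languages, it answers Question 4 of \cite{Elements}.

\begin{proposition}
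A non-trivial complete theory $T$ has two non-isomorphic models of every uncountable density character $\kappa$.
\end{proposition}
\begin{proof}
Take $M\vDash T$ of density character $\kappa$ and a separable $K\preccurlyeq M$.
The model $\frac12M\oplus\frac12K$ has density character $\kappa$, and it has a non-zero splitting whose factor is separable.
We find a model with no such splitting.

Let $\Omega=\{0,1\}^{\omega_1}$ with the coin-tossing measure $\mu$.
Let $N$ be the completion of the space of maps $\Omega\rightarrow M$ depending on finitely many coordinates,
with the metric and the relations defined by integration.
By (\ref{add}), $N$ is the completed union of a directed elementary system of models of $T$. So $N\vDash T$, and its density character is $\kappa$.
The splittings $\rho_S(a,b)=\int_Sd(a,b)\,d\mu$ embed the measure algebra of $\Omega$ in $\B(N)$, and $m(\rho_S)=\mu(S)\diam(N)$.

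Let $\sigma\in\B(N)$ be non-zero. The density of the measure $S\mapsto m(\sigma\wedge\rho_S)$ with respect to $\mu$
depends only on a countable set $Z$ of coordinates.
Choose $a,b\in N$ with $d(a,b)\geqslant\diam(N)-\frac14m(\sigma)$. Then $\tau(a,b)\geqslant m(\tau)-\frac14m(\sigma)$ for every splitting $\tau$.
Let $a_\alpha$ agree with $a$ where the $\alpha$th coordinate is $0$, and with $b$ elsewhere.
For distinct $\alpha,\beta\notin Z$, let $S$ be the event that these two coordinates differ. Then
$$\textstyle\sigma(a_\alpha,a_\beta)=(\sigma\wedge\rho_S)(a,b)\geqslant\frac12m(\sigma)-\frac14m(\sigma)>0.$$
So $N_\sigma$ is not separable.
\end{proof}

Countability of the language was used in the category argument of section five and in the two theorems quoted from full continuous logic,
Theorems \ref{bagheri}(ii) and \ref{CLMorley}. This leaves the following.
\bigskip

\noindent{\sc Question}: Let $L$ be uncountable. If $T$ is extremally $\kappa$-categorical for some $\kappa>|L|$,
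is it so for every $\kappa>|L|$?

\begin{thebibliography}{99}
\bibitem{Alfsen} E.M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer (1971).
\bibitem{AF} S. Avgustinovich, D. Fon-Der-Flaass, Cartesian products of graphs and metric spaces, European J. Combin. 21 (2000), 847--851.
\bibitem{Bag} S.-M. Bagheri, Extreme types and extremal models, Ann. Pure Appl. Logic 175 (2024), 103451. Numbering refers to the arXiv version.
\bibitem{Elements} S.-M. Bagheri, Elements of affine model theory, arXiv:2408.03555.
\bibitem{BY} I. Ben Yaacov, Uncountable dense categoricity in cats, J. Symbolic Logic 70 (2005), 829--860.
\bibitem{BIT} I. Ben Yaacov, T. Ibarluc\'{\i}a, T. Tsankov, Extremal models and direct integrals in affine logic, arXiv:2407.13344.
\bibitem{Cun} F. Cunningham Jr., $L$-structure in $L$-spaces, Trans. Amer. Math. Soc. 95 (1960), 274--299.
\bibitem{Halmos} P.R. Halmos, In general a measure preserving transformation is mixing, Ann. of Math. 45 (1944), 786--792.
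\bibitem{HH} \AA. Hirvonen, T. Hyttinen, Categoricity in homogeneous complete metric spaces, Arch. Math. Logic 48 (2009), 269--322.
\bibitem{Kal} O. Kallenberg, \emph{Probabilistic symmetries and invariance principles}, Springer (2005).
\bibitem{Morley} M. Morley, Categoricity in power, Trans. Amer. Math. Soc. 114 (1965), 514--538.
\bibitem{SU} S. Shelah, A. Usvyatsov, Model theoretic stability and categoricity for complete metric spaces, Israel J. Math. 182 (2011), 157--198.
\bibitem{Tardif} C. Tardif, Prefibers and the Cartesian product of metric spaces, Discrete Math. 109 (1992), 283--288.
\end{thebibliography}

\end{document}
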